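# All eigenvalues of a δ-interaction on a sharp cone: a quantization rule to all orders, uniform up to the threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the Schrödinger operator with an attractive δ-interaction on a circular cone of half-aperture θ, we prove a Bohr–Sommerfeld rule to all orders in θ. Its remainder is uniform over the whole infinite discrete spectrum. It determines the distance from every eigenvalue to the essential spectrum with relative error smaller than any power of θ. It also gives complete expansions of the low eigenvalues, and the counting function at every energy with error at most ½ + O(θ).

## 1. Introduction and results

For $\theta\in(0,\pi/2)$ let $C_\theta=\{x_3=\cot\theta\,\sqrt{x_1^2+x_2^2}\}$. Let $L_\theta$ be the operator in $L^2(\mathbb R^3)$ with quadratic form
$$\int_{\mathbb R^3}|\nabla u|^2-\int_{C_\theta}|u|^2,\qquad u\in H^1(\mathbb R^3).$$

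### Known results

Behrndt, Exner and Lotoreichik [1] proved that the essential spectrum is $[-\frac14,\infty)$ and that there are infinitely many eigenvalues $E_1\le E_2\le\dots$ below it. Let $\mathcal N(E)=\#\{n:E_n<E\}$. Lotoreichik and Ourmières-Bonafos [2] proved that the corresponding eigenfunctions are axisymmetric and that, for fixed θ,
$$\mathcal N(-\tfrac14-\varepsilon)=\frac{\cot\theta}{4\pi}|\log\varepsilon|+o(|\log\varepsilon|),\qquad\varepsilon\to0.\tag{1.1}$$
This leading-order law was extended to other cones and interactions in [3, 4].

For $\theta\to0$, the best results I know are those of Ourmières-Bonafos, Pankrashkin and Pizzichillo [5]. With explicit constants $a_0\simeq0.2845$ and $a_1\simeq0.1241$, they proved
$$E_n=-a_0+(2n-1)a_1\theta+O(\theta^{3/2})\quad\text{for fixed }n,\tag{1.2}$$
$$\mathcal N(-\tfrac14-C\theta^\gamma)\sim\frac{\gamma}{4\pi}\frac{|\log\theta|}{\theta}\quad\text{for }0<\gamma<\tfrac32.\tag{1.3}$$

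### New results

Let $\mu(R)=-k(R)^2$, where $R\,I_0(kR)K_0(kR)=1$. This is the lowest eigenvalue of the planar δ-interaction of unit strength on a circle of radius $R$. We use the following facts from [5, Proposition 5 and its proof], which rest on a theorem of Hartman [6]. The function μ is real analytic, $\mu(0+)=0$ and $\mu(\infty)=-\frac14$. It has exactly one critical point $R_*$, and
$$\mu(R_*)=-a_0,\qquad \mu''(R_*)=2a_1^2.$$

Throughout the paper,
$$h=\tan\theta,\qquad \mathcal I=[-a_0,-\tfrac14),\qquad \varepsilon=-\tfrac14-E,\qquad S(E)=\int_0^\infty\sqrt{(E-\mu(R))_+}\,dR .$$

**Theorem 1.** *There are functions $S_j\in C^\infty(\mathcal I)$, with $S_0=S$ and with $S_j$ and $\varepsilon S_j'$ bounded for $j\ge1$, that have the following property. For every $N\ge0$ and $\theta_0<\pi/2$ there is $C$ such that*
$$\Big|\sum_{j=0}^N h^{2j}S_j(E_n)-\pi\big(n-\tfrac12\big)h\Big|\le Ch^{2N+2}\qquad\text{for all }n\ge1\text{ and }0<\theta\le\theta_0 .$$

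Put
$$c_\infty=\lim_{R\to\infty}\Big(4\int_0^R\sqrt{(-\tfrac14-\mu(r))_+}\,dr-2\log R\Big)-2 .$$

**Corollary 2.** *Let $\theta\le\theta_0<\pi/2$. All remainders below are uniform in $n$, $E$ and θ.*

**(a)** *Fix $N$. For small θ, all the $E_n$ are simple, the equation $\sum_{j\le N}h^{2j}S_j(E)=\pi(n-\frac12)h$ has a unique solution $E_n^{(N)}$, and*
$$E_n+\tfrac14=\big(E_n^{(N)}+\tfrac14\big)\big(1+O(h^{2N+2})\big).$$

**(b)** *There are polynomials $\mathsf e_j$, of degree at most $j$ and with the parity of $j$, such that for every $M$*
$$E_n=-a_0+\sum_{j=1}^M\mathsf e_j(2n-1)\,h^j+O\big((nh)^{M+1}\big).$$
*Here $\mathsf e_1(\nu)=a_1\nu$, and $\mathsf e_2$ is given by (6.1).*

**(c)** *For every $E\in\mathcal I$,*
$$\Big|\mathcal N(E)-\frac{\cot\theta}{\pi}S(E)\Big|\le\frac12+C\theta .$$

**(d)** *One has*
$$\mathcal N(-\tfrac14-\varepsilon)=\frac{\cot\theta}{4\pi}\Big(|\log\varepsilon|+c_\infty+O(\sqrt\varepsilon\,|\log\varepsilon|)\Big)+O(1),$$
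$$E_n=-\tfrac14-\exp\Big(c_\infty-2\pi(2n-1)h+O(h^2+e^{-nh})\Big).$$

Part (b) replaces (1.2) by a complete expansion, with no fractional powers. Part (d) extends (1.3) to every $\gamma>0$, and in fact to any relation between ε and θ, and it supplies the second term. It also improves the remainder in (1.1) to $O(1)$ for every fixed aperture. The constant ½ in (c) is optimal, because $\mathcal N$ has integer jumps and $S$ is continuous.

### Method

The comparison in [5] has an additive error $O(\theta^{3/2})$, so it resolves only finitely many eigenvalues for each θ. We slice along the normals to the cone rather than horizontally. Every error then decays faster than the $R^{-2}$ tail of μ. We reduce the problem to a scalar equation to all orders, and justify the reduction by a Morse index argument in a weighted norm. This argument is insensitive to the exponentially small gaps between eigenvalues.

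Several ingredients are classical. Coordinates adapted to the cone appear in [1, 2]. For Born–Oppenheimer expansions to all orders see [7], and for scalar Bohr–Sommerfeld rules on compact energy ranges see [8, 9]. Section 3 uses Langer's substitution $R=e^x$ and the method of comparison equations [10]. The role of Langer's correction for uniformity at an inverse-square threshold was shown, for scattering, in [11].

All functions are real unless stated otherwise. The index $\operatorname{ind}$ of a quadratic form is the maximal dimension of a subspace on which it is negative definite.

## 2. The transverse problem

### Coordinates

With $r=\sqrt{x_1^2+x_2^2}$, put
$$R=h(r\sin\theta+x_3\cos\theta),\qquad t=r\cos\theta-x_3\sin\theta,\qquad \rho=R+t=r/\cos\theta .$$
By [2] it suffices to consider the space $\mathcal D$ of axisymmetric $H^1$ functions. Up to a common constant factor, the squared norm and the form become
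$$\|u\|^2=\int_{\mathbb R}|u|^2\,dR,\qquad q[u]=\int_{\mathbb R}\big(h^2|u_R|^2+b_R[u]\big)\,dR,$$
where the fibre norm and fibre form are
$$|u|^2=\int_{-R}^\infty u^2\rho\,dt,\qquad b_R[u]=|u_t|^2-R_+\,u(R,0)^2 .$$

For $R>0$, $b_R$ is exactly the radial form of the planar circle problem. Its ground state, normalized to equal 1 at $t=0$, is
$$\Psi=\frac{I_0(k\rho)}{I_0(kR)}\quad(t\le0),\qquad \Psi=\frac{K_0(k\rho)}{K_0(kR)}\quad(t\ge0).$$
Set $\mu(R)=0$ for $R\le0$. Since $b_R\ge\mu\ge-a_0$, all the $E_n$ lie in $\mathcal I$.

Let $\hat b_R[u]=b_R[u]+(1-\mu)|u|^2$, so that $\hat b_R[u]\ge|u|^2$. By scaling, the fibre form with coupling 2 is at least $-4a_0$. Thus $b_R[u]\ge\frac12|u_t|^2-2a_0|u|^2$, and
$$\hat b_R[u]\asymp|u|^2+|u_t|^2\quad\text{uniformly in }R.$$

Fix $R_0\le1$ such that $\mu\ge-\frac1{16}$ on $(0,4R_0]$. The form $b_R$ is nonnegative on the hyperplane $u(R,0)=0$, so by min-max it is nonnegative on $\Psi^\perp$. Therefore
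$$b_R[v]+\tfrac18|v|^2\ge\tfrac1{16}\hat b_R[v]\qquad\text{if }R\le4R_0\text{ or }v\perp\Psi.\tag{2.1}$$

Define
$$\|u\|_*^2=\int_{\mathbb R}\max(R,R_0)^{-3}\,\hat b_R[u]\,dR,\qquad q_{E,\lambda}[u]=q[u]-E\|u\|^2-\lambda\|u\|_*^2 .$$
Then $\mathcal N(E)=\operatorname{ind}q_{E,0}$.

### Symbol classes

Write $\langle t\rangle=(1+t^2)^{1/2}$. Let $\mathcal P^s$ be the class of functions on $\{R\ge R_0,\ \rho\ge0\}$ that are smooth up to the boundary on each side of $t=0$ and satisfy
$$|\partial_R^j\partial_t^la(R,t)|\le C_{jl}R^{s-j}\langle t\rangle^{M_{jl}}\qquad\text{for all }j,l.$$
Let $\mathcal S^s\subset\mathcal P^s$ consist of the functions independent of $t$, and put $\mathcal Q^s=\rho^{-1}\mathcal P^{s+1}$.

In the classes $\mathcal P^s$, orders add under multiplication, $\partial_R$ lowers the order by one, and $\int_0^t$ preserves it. Also $\rho\in\mathcal P^1$, so $\mathcal P^s\subset\mathcal Q^s$. We will use the elementary bound
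$$\langle\rho\rangle^{-1}\le C\langle t\rangle/R.\tag{2.2}$$

The large-argument expansions of $I_\nu$ and $K_\nu$ may be differentiated termwise [12, §10.40]. With $z=kR$ we have $k=zI_0(z)K_0(z)=\frac12+\frac1{16z^2}+O(z^{-4})$. Hence
$$k-\tfrac12\in\mathcal S^{-2},\qquad \mu+\frac14+\frac1{4R^2}\in\mathcal S^{-4}.\tag{2.3}$$

Let $\ell=\log\Psi$. Then $\ell_t=k(I_1/I_0)(k\rho)$ for $t<0$, and $\ell_t=-k(K_1/K_0)(k\rho)$ for $t>0$. The $j$-th derivatives of $I_1/I_0-1$ on $[0,\infty)$, and of $K_1/K_0-1$ away from zero, are $O(\langle z\rangle^{-1-j})$. So (2.2) gives $\ell_t+\frac12\operatorname{sgn}t\in\mathcal P^{-1}$. Since $\ell(R,0)=0$, it follows that
$$\ell+\tfrac12|t|\in\mathcal P^{-1},\qquad \ell_R\in\mathcal P^{-2}.\tag{2.4}$$
Moreover, $-\ell_t\operatorname{sgn}t$ is bounded, nonnegative, and at least some $c>0$ where $\rho\ge1$. Thus
$$\Psi(R,t')\le Ce^{-c|t'-t|}\,\Psi(R,t)\qquad\text{if $t$ lies between $0$ and $t'$}.\tag{2.5}$$

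Put
$$w=\rho\Psi^2,\qquad m(R)=\int w\,dt,\qquad \bar f=\frac1m\int fw\,dt,\qquad Ta=-\frac1w(wa_t)_t .$$

**Lemma 3.** *We have $m\in\mathcal S^1$ and $m\asymp R$. Let $f\in\mathcal Q^s$. Then:*

(i) *$\bar f\in\mathcal S^s$, and there is $a\in\mathcal P^s$, with $a$ and $a_t$ continuous across $t=0$, such that $Ta=f-\bar f$.*

(ii) *$\big|\int\Psi fu\,\rho\,dt\big|\le CR^{s+1/2}\,\hat b_R[u]^{1/2}$.*

*Proof.* Define $Jf=w^{-1}\int_t^\infty fw\,dt'$ for $t>0$, and $Jf=-w^{-1}\int_{-R}^tfw\,dt'$ for $t<0$. With $\tilde f=\rho f\in\mathcal P^{s+1}$, $\sigma_+=\infty$ and $\sigma_-=1$, we have
$$Jf=\pm\int_0^{\sigma_\pm}\tilde f(R,t\pm\sigma\rho)\,e^{2\ell(R,t\pm\sigma\rho)-2\ell(R,t)}\,d\sigma\qquad(\pm t>0).$$
By (2.4) and (2.5), the derivative $\partial_R^j\partial_t^l$ of the integrand is bounded by
$$CR^{s+1}(R^{-1}+\sigma)^j(1+\sigma)^l\langle t\rangle^M\langle\sigma\rho\rangle^Me^{-c\sigma\rho}.$$
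For both signs, $\sigma\le C\langle\sigma\rho\rangle/\langle\rho\rangle$ and $\int_0^{\sigma_\pm}e^{-c\sigma\rho/2}d\sigma\le C/\langle\rho\rangle$. So (2.2) yields $Jf\in\mathcal P^s$.

It follows that $\int fw\,dt=R\,(Jf|_{t=0+}-Jf|_{t=0-})\in\mathcal S^{s+1}$. In particular $m\in\mathcal S^1$. Also $m\ge\int_0^1w\,dt\ge cR$, so $\bar f\in\mathcal S^s$. The function $J(f-\bar f)$ is continuous at $t=0$, and $a=\int_0^tJ(f-\bar f)\,dt'$ proves (i).

For (ii), use (2.2), (2.5) and Cauchy–Schwarz on $\rho\ge1$. On $\rho\le1$, the function $\rho f\Psi$ is $O(e^{-cR})$. There we use $\int_0^1|u(R,t)|\,d\rho\le C\hat b_R[u]^{1/2}$, which follows by inserting a cutoff and integrating by parts against ρ. ∎

Call $a\in\bigcap_s\mathcal P^s$ *admissible* if it vanishes for $R$ near $R_0$ and $a,a_t$ are continuous across $t=0$. Then $\Psi a$, extended by zero, lies in $\mathcal D$. For $u\in\mathcal D$, integration by parts gives
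$$q(\Psi a,u)=\iint\Psi(\mathcal La)\,u\,\rho\,dt\,dR,\qquad(\Psi a,u)_*=\iint R^{-3}\Psi\,(a+Ta)\,u\,\rho\,dt\,dR,\tag{2.6}$$
where
$$\mathcal L=-h^2\big(\partial_R^2+(R^{-1}+\alpha)\partial_R+\beta\big)+T+\mu,$$
$$\alpha=2\ell_R-\frac{t}{R\rho}\in\mathcal Q^{-2},\qquad\beta=\ell_{RR}+\ell_R^2+\frac{\ell_R}{\rho}\in\mathcal Q^{-3}.$$
Indeed, for smooth $u$ there is no boundary term at $\rho=0$, because the weight vanishes there. Lemma 3(ii) extends the identities to $\mathcal D$. Finally, differentiating $m$ gives
$$m'/m=R^{-1}+\bar\alpha.\tag{2.7}$$

## 3. A scalar rule, uniform up to the threshold

Let $x=\log R$, $x_0=\log R_0$ and $F_E(x)=e^{2x}(E-\mu(e^x))$. By (2.3),
$$F_E(x)=\tfrac14-\varepsilon e^{2x}+O(e^{-2x}),\tag{3.1}$$
where the remainder is independent of $E$ and may be differentiated. In particular, $F_E$ is bounded above uniformly in $E$.

**Proposition 4.** *Let $V_j(x,E)$, $j\ge1$, be polynomials in $E$ whose coefficients are $O(e^{-x})$ on $[x_0,\infty)$ together with all their derivatives. There are functions $S_j\in C^\infty(\mathcal I)$, with $S_0=S$ and with $S_j,\varepsilon S_j'$ bounded for $j\ge1$, such that the following holds.*

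*Fix $N\ge1$ and $K>0$. Let $h$ be small, let $E\in\mathcal I$, and let $G$ be continuous with*
$$\Big|G-F_E-\sum_{j=1}^Nh^{2j}V_j\Big|\le Kh^{2N+2}e^{-x}.$$
*Suppose that $h^2y''+Gy=0$ has a solution $y\in L^2(x_0,\infty)$ with $y(x_0)=0$ and exactly $n-1$ other zeros. Then, uniformly in $E$, $G$ and $n$,*
$$\sum_{j=0}^Nh^{2j}S_j(E)=\pi(n-\tfrac12)h+O(h^{2N+1}).\tag{3.2}$$

*Proof.* We use two elementary facts.

**(L)** If $h^2Y''+H(\xi)Y=0$, then $|\xi'|^{-1/2}Y(\xi(x))$ solves the equation of the same form with coefficient $H(\xi)\xi'^2+\frac{h^2}2\{\xi,x\}$. Here $\{\xi,x\}$ is the Schwarzian derivative.

**(B)** On an interval adjacent to $x_0$ or to $\infty$ on which $G<0$, the function $|y|$ is convex and increases away from that endpoint. If $G\le-c$ there, the Riccati equation gives $|y'/y|\ge\sqrt c/h$.

We prove the proposition on $[-a_0,E']$ for some $E'>-a_0$, and on $[E'',-\frac14)$ for every $E''>-a_0$. Since (3.2) is preserved by convex combinations, a partition of unity in $E$ then finishes the proof.

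**Step 1: normal form near the bottom.** Near $\log R_*$ there is an increasing analytic coordinate $z$ with $F_{-a_0}\,dx^2=-z^2dz^2$. Let $\mathcal A^l$ be the Banach space of functions holomorphic in a small disc about $z=0$, of class $C^l$ on its closure, and real on the real axis. Consider the map
$$\mathbb R\times\mathcal A^1\to\mathcal A^0,\qquad(\Lambda,\xi)\mapsto(\Lambda-\xi^2)\xi_z^2.$$
Its differential at $(0,z)$ is $(\dot\Lambda,\eta)\mapsto\dot\Lambda-2z(z\eta)_z$, which is bijective. The inverse function theorem gives analytic $\Lambda_0(E)$ and $\xi_0(x,E)$ with
$$(\Lambda_0-\xi_0^2)\,\xi_0'^2=F_E .$$
Choose $d>0$ and $E'$ so that, for $E\in[-a_0,E']$, the function $\xi_0$ is a diffeomorphism from an interval onto $[-2d,2d]$ and $\Lambda_0\le d^2/4$. We have $\Lambda_0>0$ for $E>-a_0$, and $S=\int\sqrt{(F_E)_+}\,dx=\frac\pi2\Lambda_0$.

We seek formal series $\xi=\xi_0+\sum_{j\ge1}h^{2j}\eta_j(\xi_0,E)$ and $\Lambda=\sum_{j\ge0}h^{2j}\Lambda_j(E)$ such that
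$$(\Lambda-\xi^2)\xi'^2+\tfrac{h^2}2\{\xi,x\}=F_E+\sum_{j\geq1} h^{2j}V_j .$$
In the variable $s=\xi_0$, the equation at order $h^{2j}$ is
$$\Lambda_j+2(\Lambda_0-s^2)\eta'-2s\eta=f(s,E),\tag{3.3}$$
where $\eta=\eta_j$ and $f$ is determined by the earlier terms. We claim that if $f$ is smooth up to $E=-a_0$, then (3.3) has a solution that is smooth up to $E=-a_0$.

Let $\omega=\sqrt{\Lambda_0}>0$. Integration from $s=\pm\omega$ gives a unique smooth solution, with $\Lambda_j=\frac1\pi\int_0^\pi f(\omega\cos\phi,E)\,d\phi$. It depends smoothly on $E>-a_0$. We show that, uniformly in ω,
$$|\Lambda_j|+\|\eta\|_{C^l}\le C_l\|f\|_{C^{l+1}}.\tag{3.4}$$
The operator acting on η in (3.3) sends $s^i$ to $-2(i+1)s^{i+1}+2i\Lambda_0s^{i-1}$. So the Taylor polynomial of $f$ of degree $l$ is accounted for by a constant and a polynomial with controlled coefficients. We may therefore assume $|f^{(i)}|\le|s|^{l+1-i}$ for $i\le l$, and then $|\Lambda_j|\le\omega^{l+1}$. Differentiating (3.3) $i$ times gives
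$$(\omega^2-s^2)\eta^{(i+1)}-(2i+1)s\,\eta^{(i)}=r_i:=\tfrac12(f-\Lambda_j)^{(i)}+i^2\eta^{(i-1)} .$$
Hence, for $\pm s\ge0$,
$$|\eta^{(i)}(s)|\le|s^2-\omega^2|^{-i-1/2}\,\Big|\int_{\pm\omega}^s|\sigma^2-\omega^2|^{i-1/2}|r_i(\sigma)|\,d\sigma\Big| .$$
Scaling to $\omega=1$ shows that $r_i=O((|s|+\omega)^p)$ with $p\ge1$ implies $\eta^{(i)}=O((|s|+\omega)^{p-1})$. By induction, $\eta^{(i)}=O((|s|+\omega)^{l-i})$ for $i\le l$. This proves (3.4).

The pair $(\partial_E\Lambda_j,\partial_E\eta)$ solves (3.3) with right side $\partial_Ef-2(\partial_E\Lambda_0)\eta'$. Repeated use of (3.4) therefore bounds all mixed derivatives, which proves the claim.

**Step 2: quantization near the bottom.** Set $S_j=\frac\pi2\Lambda_j$ and truncate ξ and Λ after order $h^{2N}$. By (L), $Y=\xi'^{1/2}y$ solves
$$-h^2Y_{\xi\xi}+\big(\xi^2+O(h^{2N+2})\big)Y=\Lambda Y\qquad\text{on }[-d,d].$$
Outside $\{|\xi_0|<3d/4\}$ we have $G\le-c$. By (B), $Y$ has $n-1$ zeros in $(-d,d)$, and $\mp Y_\xi/Y>0$ at $\pm d$. So Λ is the $n$-th eigenvalue of a Robin problem with positive Robin coefficients. Consequently
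$$\Lambda_n^{\rm Neu}-Ch^{2N+2}\le\Lambda\le\Lambda_n^{\rm Dir}+Ch^{2N+2},$$
where $\Lambda_n^{\rm Neu}$ and $\Lambda_n^{\rm Dir}$ are the eigenvalues of $-h^2\partial_\xi^2+\xi^2$ on $[-d,d]$.

In particular $\Lambda^{\rm Neu}_n\le d^2/2$. So $n=O(1/h)$, and the first $n$ Neumann eigenfunctions are exponentially small near $\pm d$ by Agmon's estimate [13]. Cutting them off gives $\Lambda_n^{\rm Dir}\le\Lambda_n^{\rm Neu}+O(h^\infty)$. Bracketing gives $\Lambda_n^{\rm Neu}\le(2n-1)h\le\Lambda_n^{\rm Dir}$. Thus $\Lambda=(2n-1)h+O(h^{2N+2})$, which implies (3.2).

**Step 3: a global phase for $E\in[E'',-\frac14)$.** Now $F_E$ has exactly two zeros $x_-<x_+$, both simple. As $\varepsilon\to0$, $x_-$ tends to the simple zero of $F_{-1/4}$. Also $\varepsilon e^{2x_+}\to\frac14$, and $F_E(x_++x)\to\frac14(1-e^{2x})$ in $C^\infty_{\rm loc}$. By (3.1) and compactness, there are $\delta,c>0$ independent of $E$ such that:

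- $x_--\delta>x_0$ and $x_+-x_->2\delta$;
- $|F_E'|\ge c$ within distance δ of $x_\pm$;
- $|F_E|\ge c$ at distance at least $\delta/2$ from both zeros;
- for $l\ge1$ and $x\le x_++\delta$, $|F_E^{(l)}|\le C_l\varpi$, where $\varpi=e^{-x}+e^{x-x_+}$.

The integral of ϖ over $[x_0,x_++\delta]$ is bounded uniformly in $E$, although the length of this interval is not.

For a positive function $p$, put $\mathcal K(p)=p^2-h^2p^{1/2}(p^{-1/2})''$. If $h\Theta'=p$, then $p^{-1/2}\sin(\Theta+\text{const})$ solves $h^2y''+\mathcal K(p)y=0$. We construct $p$ with $\mathcal K(p)$ close to $G$.

*Between the turning points.* On $[x_-+\frac\delta2,x_+-\frac\delta2]$, the equation $\mathcal K(p)=F_E+\sum h^{2j}V_j$ has a unique formal solution $\sum h^{2j}p_j$ with $p_0=\sqrt{F_E}$. For $j\ge1$, each term of $p_j$ contains a derivative of $F_E$ or a factor $V_i^{(l)}$. Hence $p_j^{(l)}=O(\varpi)$ for $j+l\ge1$. The truncation $p^{[N]}=\sum_{j\le N}h^{2j}p_j$ satisfies $\mathcal K(p^{[N]})-G=O(h^{2N+2}\varpi)$.

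*Near the turning points.* On $|x-x_\pm|\le\delta$, solve
$$\zeta\zeta'^2+\tfrac{h^2}2\{\zeta,x\}=F_E+\sum h^{2j}V_j$$
formally. The leading term is the Langer variable $\zeta_0$, defined by $\zeta_0\zeta_0'^2=F_E$ and $\zeta_0(x_\pm)=0$. In the variable $s=\zeta_0$, the higher terms solve equations $2s\eta'+\eta=f$, with smooth solutions $\eta(s)=\int_0^1f(\sigma^2s)\,d\sigma$. All bounds are uniform in $E$. Call the truncated series $\zeta_\pm$.

Let ϑ be the Airy phase [12, §9.8]. It is increasing, $\vartheta(-\infty)=0$, and
$$\operatorname{Ai}(-z)=(\pi\vartheta')^{-1/2}\sin\vartheta,\qquad\operatorname{Bi}(-z)=(\pi\vartheta')^{-1/2}\cos\vartheta .$$
As $z\to+\infty$ it has a differentiable expansion
$$\vartheta(z)\sim\tfrac\pi4+\tfrac23z^{3/2}\big(1+c_1z^{-3}+c_2z^{-6}+\dots\big).$$
Put $\Theta_\pm=\vartheta(h^{-2/3}\zeta_\pm)$ and $p_\pm=h|\Theta_\pm'|$. By (L), $\mathcal K(p_\pm)=G+O(h^{2N+2})$.

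*Gluing.* On the overlaps with the middle interval, the expansion of ϑ gives, in $C^\infty$,
$$h\Theta_\pm=\tfrac{\pi h}4+\sum_{j\le N}h^{2j}\sigma_j^\pm+O(h^{2N+2}),\qquad\sigma_0^\pm=\Big|\int_{x_\pm}^x\sqrt{F_E}\Big|,$$
with $\sigma_j^\pm$ independent of $N$. By uniqueness of the formal solution, $\mp(\sigma_j^\pm)'=p_j$. We can therefore glue $p_-$, $p^{[N]}$ and $p_+$ with cutoffs on the overlaps. The result is a function $p>0$ with
$$\int_{x_--\delta}^{x_++\delta}|\mathcal K(p)-G|\,dx\le Ch^{2N+2}.\tag{3.5}$$
Let $h\Theta'=p$, with $\Theta=\Theta_-$ near $x_-$. Then $\Theta=\Sigma-\Theta_+$ near $x_+$, for a constant Σ satisfying
$$h\Sigma=\tfrac{\pi h}2+\sum_{j\le N}h^{2j}S_j+O(h^{2N+2}),\tag{3.6}$$
where
$$S_j:=\sigma_j^-(x_-+\delta)+\int_{x_-+\delta}^{x_+-\delta}p_j\,dx+\sigma_j^+(x_+-\delta).$$
These functions are smooth in $E$, and $S_0=S$. For $j\ge1$ they are bounded, because $p_j=O(\varpi)$. The operator $\varepsilon\partial_E$ sends $x_\pm$ to $O(1)$, and sends $F_E$, $V_j$ and their $x$-derivatives to $O(\varpi)$. So $\varepsilon S_j'$ is bounded too.

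**Step 4: quantization for $E\in[E'',-\frac14)$.** Define a Prüfer angle φ by writing $Y=p^{1/2}y=\varrho\sin\varphi$ and $dY/d\Theta=\varrho\cos\varphi$. Then
$$(\varphi-\Theta)'=\frac{G-\mathcal K(p)}{h^2\Theta'}\,\sin^2\varphi .\tag{3.7}$$
Let $\tilde x_\pm$ be the points where $\zeta_\pm=-h^{2/3}$. For small $h$ we have $\Theta'\ge1$ on $[\tilde x_-,\tilde x_+]$, and $G<0$ outside this interval.

Take $y>0$ on $(x_0,\tilde x_-]$, and put $y_-=\zeta_-'^{-1/2}\operatorname{Ai}(-h^{-2/3}\zeta_-)$. On $[x_--\delta,\tilde x_-]$, the functions $y$ and $y_-$ are bounded by a constant times their values at $\tilde x_-$. At $x_--\delta$, convexity gives $0<y'\le Cy(\tilde x_-)$, while $y_-$ and $y_-'$ are $O(h^\infty)$. Integrate the identity
$$(y'y_--yy_-')'=h^{-2}(\mathcal K(p)-G)\,yy_-$$
and use (3.5). This gives
$$\Theta'\,(\cot\varphi-\cot\Theta)=\frac{y'}y-\frac{y_-'}{y_-}=O(h^{2N})\qquad\text{at }\tilde x_- .$$
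Choosing $\varphi(\tilde x_-)\in(0,\pi)$, we get $\varphi(\tilde x_-)=\vartheta(-1)+O(h^{2N})$.

The angle φ crosses multiples of π only upwards, and exactly at the $n-1$ zeros of $y$. So the same argument on the right gives $\varphi(\tilde x_+)=n\pi-\vartheta(-1)+O(h^{2N})$. On the other hand, $\Theta(\tilde x_-)=\vartheta(-1)$ and $\Theta(\tilde x_+)=\Sigma-\vartheta(-1)$. Now (3.5) and (3.7) give $\Sigma=n\pi+O(h^{2N})$. Together with (3.6), this is (3.2). ∎

**Lemma 5.** *We have $S'(-a_0)=\pi/(2a_1)$ and $\varepsilon S'(E)\ge c>0$ on $\mathcal I$. Moreover,*
$$4S(E)=|\log\varepsilon|+c_\infty+O(\sqrt\varepsilon\,|\log\varepsilon|).$$

*Proof.* For $E>-a_0$ we have $S'(E)=\frac12\int_{\mu<E}(E-\mu)^{-1/2}dR>0$. This tends to $\pi/(2a_1)$ as $E\to-a_0$. For small ε, the range $\frac18\le\sqrt\varepsilon R\le\frac14$ contributes at least $c/\varepsilon$. This proves the first two claims.

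Split the integral defining $S$ at $R_c=\varepsilon^{-1/4}$. On $R\le R_c$, replacing $E$ by $-\frac14$ costs $O(\sqrt\varepsilon+\varepsilon R_c^2)$. By (2.3), this part equals
$$\tfrac12\log R_c+\tfrac14(c_\infty+2)+O(\sqrt\varepsilon).$$
The other part lies between two integrals of the form
$$\int_{R_c}^\infty\sqrt{(b^2R^{-2}-\varepsilon)_+}\,dR=b\Big(\log\frac{2b}{\sqrt\varepsilon R_c}-1\Big)+O(\sqrt\varepsilon),\qquad b=\tfrac12+O(\sqrt\varepsilon).$$
Adding the two parts proves the formula. ∎

## 4. Estimates of the index

On $C_c^\infty(x_0,\infty)$ define
$$\tau_{E,\lambda}[y]=\int\big(h^2y'^2-(F_E+\lambda e^{-x})y^2\big)\,dx .$$

**Proposition 6.** *For each $K$ there are constants $C,C'$ such that, for small $h$, all $E\in\mathcal I$ and $|\lambda|\le Kh^2$,*
$$\operatorname{ind}\tau_{E,-Ch^2}\le\operatorname{ind}q_{E,\lambda}\le\operatorname{ind}\tau_{E,Ch^2},\tag{4.1}$$
$$\Big|\operatorname{ind}q_{E,\lambda}-\frac{S(E)}{\pi h}\Big|\le\frac12+C'h.\tag{4.2}$$

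*Proof.* For $g\in C_c^\infty(R_0,\infty)$, formulas (2.6) and (2.7) give
$$q_{E,\lambda}[g\Psi]=\int\big(h^2g'^2+(\mu-E-h^2\bar\beta-\lambda R^{-3})g^2\big)\,m\,dR,\qquad\bar\beta=O(R^{-3}).\tag{4.3}$$

For a lower bound on the form, take $u\in\mathcal D$ smooth with compact support. Choose smooth $\chi_1(R),\chi_2(R)$ with $\chi_1^2+\chi_2^2=1$, $\chi_2=0$ for $R\le\frac32R_0$, and $\chi_1=0$ for $R\ge2R_0$. The localization formula reads
$$q_{E,\lambda}[u]=\sum_{i=1,2}\Big(q_{E,\lambda}[\chi_iu]-h^2\int(\chi_1'^2+\chi_2'^2)\,|\chi_iu|^2\,dR\Big).$$
For small $h$ we have $h^2(\chi_1'^2+\chi_2'^2)\le\frac18$ and $|\lambda|R_0^{-3}\le\frac1{32}$. By (2.1), the term $i=1$ is nonnegative.

Write $\chi_2u=g\Psi+v$ with $v\perp\Psi$ in each fibre. By (2.1), the part of the term $i=2$ that is quadratic in $v$ is at least $\frac1{32}\int\hat b_R[v]\,dR$. The only cross term is
$$2q(g\Psi,v)=-2h^2\iint\Psi\,(\alpha g'+\beta g)\,v\,\rho\,dt\,dR .$$
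By Lemma 3(ii), its absolute value is at most
$$\tfrac1{32}\int\hat b_R[v]\,dR+C_0h^4\int(R^{-4}g'^2+R^{-6}g^2)\,m\,dR .$$
Put $\kappa=1-C_0h^2R^{-4}$, which is at least ½ for small $h$. Then
$$q_{E,\lambda}[u]\ge\int\big(h^2\kappa g'^2+(\mu-E-Ch^2R^{-3})g^2\big)\,m\,dR.\tag{4.4}$$

Substitute $y=\phi g$ with $\phi=(\kappa m/R)^{1/2}$, and $x=\log R$. By (2.7), $\phi_{xx}/\phi=O(e^{-x})$. So the right side of (4.4) becomes
$$\int\big(h^2y_x^2-\kappa^{-1}F_E\,y^2+O(h^2e^{-x})\,y^2\big)\,dx .$$
Since $F_E$ is bounded above, this is at least $\tau_{E,Ch^2}[y]$ for a suitable $C$. The map $u\mapsto y$ is linear, so the right inequality in (4.1) follows. The same substitution with $\kappa=1$ in (4.3) gives the left inequality.

Next, $\operatorname{ind}\tau_{E,\pm Ch^2}$ is the number of eigenvalues below $E$ of the Dirichlet operator
$$-h^2(\partial_R^2+R^{-1}\partial_R)+\mu\mp Ch^2R^{-3}\qquad\text{in }L^2((R_0,\infty),R\,dR).$$
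It has infinitely many eigenvalues $\tilde E_n$ below its essential spectrum $[-\frac14,\infty)$, because $F_{-1/4}(x)\to\frac14$. For small $h$ they exceed $-a_0$, by the harmonic approximation $\tilde E_1=-a_0+a_1h+o(h)$ [13]. Sturm's oscillation theorem and Proposition 4 with $N=1$ give
$$S(\tilde E_n)=\pi(n-\tfrac12)h+O(h^2)$$
uniformly in $n$. Since $S$ is increasing, (4.2) follows from (4.1). ∎

**Proposition 7.** *For $0<h_0\le h\le h_1$ and $E\in\mathcal I$, one has $\mathcal N(E)=\frac{|\log\varepsilon|}{4\pi h}+O(1)$ uniformly.*

*Proof.* Repeat the proof of (4.1) with $\lambda=0$, replacing $R_0$ in the cutoffs by a large $R_1$. Choose $R_1$ so that $h_1^2(\chi_1'^2+\chi_2'^2)\le\frac18$ and $C_0h_1^2R_1^{-4}\le\frac12$.

The term $i=1$ is bounded below by $q+\frac18\|\cdot\|^2$, taken with $h=h_0$, on functions supported in $R\le2R_1$. This form has finite index, because the trace on a bounded part of the cone is a compact map from $H^1(\mathbb R^3)$ to $L^2$. The term $i=2$ is treated as before.

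Up to $O(1)$, $\mathcal N(E)$ therefore lies between the numbers of zeros on $(\log R_1,\infty)$ of solutions to two equations of the form
$$h^2y''+(\tfrac14+r)y=0,\qquad r=-\varepsilon e^{2x}+O(e^{-x}).$$
Let $X=\frac12|\log\varepsilon|+C$ with $C$ large. Beyond $X$ the coefficient is negative, so there is at most one zero there. On $[\log R_1,X]$ we have $\int|r|=O(1)$. The angle defined by $\cot\varphi=2hy'/y$ satisfies $\varphi'=\frac1{2h}+\frac{2r}h\sin^2\varphi$. Hence there are $X/(2\pi h)+O(1)$ zeros. ∎

## 5. Proof of Theorem 1

For $h$ bounded away from zero, the theorem only asserts that $S(E_n)=\pi nh+O(1)$. This follows from Proposition 7 and Lemma 5. From now on $h$ is small and $N\ge1$ is fixed. No constant depends on $n$ or $E$.

### Step 1: reduction to a scalar equation

Primes denote $\partial_R$ in this step. Given scalar functions $P(R),Q(R)$, put $\Pi=R^{-1}+P$ and $U=\mu-E+Q$. Suppose that $g(R)$ solves
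$$h^2(g''+\Pi g')=Ug.\tag{5.1}$$
Given $A(R,t)$ and $B(R,t)$, put
$$a=Ag+h^2Bg',\qquad X=A'+UB,\qquad Z=B'-\Pi B .$$
Then $a'=Xg+(A+h^2Z)g'$. Differentiating again and using (5.1), we get
$$(\mathcal L-E)a=r_1g+r_2h^2g',$$
where
$$\begin{aligned}r_1&=TA-QA-h^2\big[X'+UZ+(R^{-1}+\alpha)X+\beta A\big],\\ r_2&=TB-QB-2A'+(P-\alpha)(A+h^2Z)-h^2(Z'+\beta B).\end{aligned}\tag{5.2}$$

We solve $r_1=r_2=0$ in formal power series in $h^2$. The coefficients will be polynomials in $E$, with $A_0=1$, $Q_0=0$ and
$$A_j\in\mathcal P^{-3},\ \ Q_j\in\mathcal S^{-3}\quad(j\ge1),\qquad B_j\in\mathcal P^{-2},\ \ P_j\in\mathcal S^{-2}\quad(j\ge0).$$
At order zero the only equation is $TB_0+P_0=\alpha$. Lemma 3(i) solves it, with $P_0=\bar\alpha$.

At order $h^{2j}$, the first equation is $TA_j-Q_j=f$, where $f\in\mathcal Q^{-3}$ involves only coefficients of index less than $j$. The second is $TB_j+P_j=\tilde f$, where $\tilde f\in\mathcal Q^{-2}$ involves those coefficients and $A_j,Q_j$. Lemma 3(i) solves the two equations in turn.

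The substitution $g=\exp(\frac12\int_R^\infty P)\,y(\log R)$ turns (5.1) into $h^2y_{xx}+Gy=0$, with
$$G=F_E-R^2Q-h^2\big(\tfrac12R(RP)'+\tfrac14R^2P^2\big).\tag{5.3}$$
Formally $G=F_E+\sum_{j\ge1}h^{2j}V_j$ with $V_j\in\mathcal S^{-1}$. So the $V_j$ satisfy the hypothesis of Proposition 4. **We define the $S_j$ of Theorem 1 to be the functions that Proposition 4 assigns to these $V_j$.**

Now truncate $A,B,P,Q$ after index $N$, and let $G_N$ be the corresponding function (5.3). Then $h^{-2N-2}r_1$ and $h^{-2N-2}r_2$ are bounded in $\mathcal Q^{-3}$ and $\mathcal Q^{-2}$ respectively. Also
$$G_N=F_E+\sum_{j=1}^Nh^{2j}V_j+O(h^{2N+2}e^{-x}).$$

### Step 2: an auxiliary coupling constant

Fix $E=E_n$. Then $\operatorname{ind}q_{E,0}\le n-1$. Also $\operatorname{ind}q_{E,h^2}\ge n$, since this form is negative definite on the span of the first $n$ eigenfunctions.

The Dirichlet operator $-h^2\partial_x^2-G_N-\lambda e^{-x}$ on $(x_0,\infty)$ has compact resolvent. By (4.1), for a suitable constant $K_1$ its $n$-th eigenvalue is nonnegative at $\lambda=-K_1h^2$ and negative at $\lambda=K_1h^2$. By continuity, there is λ with $|\lambda|\le K_1h^2$ for which
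$$h^2y_{xx}+(G_N+\lambda e^{-x})y=0,\qquad y(x_0)=0,\tag{5.4}$$
has an $L^2$ solution with exactly $n-1$ other zeros. We will prove that
$$|\lambda|\le Ch^{2N+2}.\tag{5.5}$$

### Step 3: a weighted quasimode

Normalize $y$ by $\int e^{-x}y^2dx=1$. Multiply (5.4) by $e^{-x}y$ and integrate. Since $G_N$ is bounded above, this gives $h^2\int e^{-x}y_x^2\,dx\le C$. The corresponding function $g$ therefore satisfies
$$\int R^{-2}g^2\,dR\asymp1,\qquad h^2\int g'^2\,dR\le C.\tag{5.6}$$
It solves (5.1) with $Q$ replaced by $Q-\lambda R^{-3}$. As $E<-\frac14$, it decays exponentially at infinity together with all its derivatives. The coefficient in (5.4) is at most $-c$ on $R\le4R_0$. So, by (B), $g$ and $g'$ are $O(h^\infty)$ on $[R_0,2R_0]$.

Let $a=Ag+h^2Bg'$. Replacing $Q$ by $Q-\lambda R^{-3}$ in (5.2) adds $\lambda R^{-3}B$ to $r_2$. It adds to $r_1$ the term $\lambda R^{-3}A$ and a term of size $O(|\lambda|h^2)$ in $\mathcal Q^{-3}$. Furthermore, $TA=O(h^2)$ in $\mathcal Q^{-3}$ and $TB=O(1)$ in $\mathcal Q^{-2}$. Hence
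$$\big(\mathcal L-E-\lambda R^{-3}(1+T)\big)a=\eta\,(f_1g+f_2hg'),\qquad\eta:=h^{2N+2}+h|\lambda|,$$
with $f_1$ bounded in $\mathcal Q^{-3}$ and $f_2$ bounded in $\mathcal Q^{-2}$.

Let $\psi=\Psi\chi_2a$, with $\chi_2$ as in the proof of Proposition 6. The profile $\chi_2a$ is admissible, and the commutator with $\chi_2$ contributes $O(h^\infty)$. By (2.6), Lemma 3(ii), Cauchy–Schwarz and (5.6),
$$|q_{E,\lambda}(\psi,u)|\le C\eta\int\big(R^{-1}|g|+h|g'|\big)R^{-3/2}\,\hat b_R[u]^{1/2}\,dR+O(h^\infty)\|u\|_*\le C\eta\|u\|_*$$
for all $u\in\mathcal D$. By (5.6) we also have $\|\Psi\chi_2g\|_*\ge c$ and $\|\Psi\chi_2(a-g)\|_*\le Ch$. After rescaling ψ, we obtain
$$\|\psi\|_*=1,\qquad|q_{E,\lambda}(\psi,u)|\le C_1\eta\,\|u\|_*\quad(u\in\mathcal D).\tag{5.7}$$

### Step 4: the index cannot jump twice

Suppose that $|\lambda|>8C_1h^{2N+2}$ and $h\le1/(8C_1)$. Then $C_1\eta\le|\lambda|/4$. Put $l(u)=q_{E,\lambda}(\psi,u)$ and
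$$\tilde q[u]=q_{E,\lambda}[u]-2\,l(u)\,(\psi,u)_*+l(\psi)\,(\psi,u)_*^2 .$$
Then ψ is a null vector of $\tilde q$, meaning that $\tilde q(\psi,\cdot)=0$. The form $q_{E,0}$ also has a nonzero null vector, because $E=E_n$.

By (5.7), $|\tilde q[u]-q_{E,\lambda}[u]|\le\frac34|\lambda|\,\|u\|_*^2$. So for $u\ne0$, the difference $\tilde q[u]-q_{E,0}[u]$ has the sign of $-\lambda$, and its absolute value is less than $2|\lambda|\,\|u\|_*^2$. Label the two forms $\tilde q$ and $q_{E,0}$ as $q_1,q_2$ in the appropriate order. On nonzero vectors,
$$q_{E,-2|\lambda|}>q_1>q_2>q_{E,2|\lambda|}.$$

If a form has a nonzero null vector, any strictly smaller form has strictly larger index: add the null vector to a maximal negative subspace. Applying this to $q_1$ and to $q_2$ gives
$$\operatorname{ind}q_{E,2|\lambda|}\ge\operatorname{ind}q_{E,-2|\lambda|}+2 .$$
But by (4.2) with $K=2K_1$, these two indices differ by at most $1+2C'h$, which is less than 2 for small $h$. This contradiction proves (5.5).

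By (5.5), Proposition 4 applies to (5.4) and gives
$$\sum_{j=0}^Nh^{2j}S_j(E_n)=\pi(n-\tfrac12)h+O(h^{2N+1})$$
for every $N\ge1$. Use this with $N+1$ in place of $N$, and recall that $S_{N+1}$ is bounded. This proves Theorem 1. ∎

## 6. Proof of Corollary 2

**(a)** Theorem 1 gives $S(E_{n+1})-S(E_n)=\pi h+O(h^2)>0$, so the eigenvalues are simple for small $h$.

Let $\Phi=\sum_{j\le N}h^{2j}S_j$. By Lemma 5, for small $h$,
$$\frac{d\Phi}{d\log(1/\varepsilon)}=\varepsilon\Phi'(E)\ge c/2 .$$
Also $\Phi(-a_0)=O(h^2)$, and $\Phi\to\infty$ as $E\to-\frac14$. Hence $E_n^{(N)}$ exists and is unique. By Theorem 1, the values of $\log\varepsilon$ at $E_n$ and at $E_n^{(N)}$ differ by $O(h^{2N+2})$.

**(b)** The claim is trivial if $nh$ is bounded below by a positive constant. For small $nh$, Theorem 1 shows that $E_n$ is close to $-a_0$. The $S_j$ are smooth up to $-a_0$, and $S'(-a_0)=\pi/(2a_1)$. The implicit function theorem gives
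$$E_n=\mathcal E_N\big((2n-1)h,\,h^2\big)+O(h^{2N+2}),$$
where $\mathcal E_N$ is smooth near $(0,0)$, $\mathcal E_N(0,0)=-a_0$ and $\partial_1\mathcal E_N(0,0)=a_1$. Taylor's formula proves (b).

To identify $\mathsf e_2$, fix $n$ and take $N=1$ in Section 5. The function $g\exp(\frac12\int\Pi)$ has $n-1$ interior zeros. By (5.1), (5.5) and (2.7), $E_n$ is therefore the $n$-th Dirichlet eigenvalue on $(R_0,\infty)$ of
$$-h^2\partial_R^2+\mu+h^2W+O(h^3),\qquad W=\frac{(\sqrt m)''}{\sqrt m}+Q_1\big|_{E=-a_0}.$$
Since $\mu+a_0$ vanishes to second order at $R_*$, (5.2) gives $Q_1=-\bar\beta$ at $R=R_*$, $E=-a_0$. The standard second-order expansion at a nondegenerate well [13, 14] now yields
$$\mathsf e_2(\nu)=\left[\frac{(\sqrt m)''}{\sqrt m}-\bar\beta+\frac{\mu^{(4)}}{64\,a_1^2}(\nu^2+1)-\frac{(\mu''')^2}{1152\,a_1^4}(15\nu^2+7)\right]_{R=R_*}.\tag{6.1}$$

**(c)** If $E_n<E\le E_{n+1}$, then $\mathcal N(E)=n$. Theorem 1 and the monotonicity of $S$ give
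$$n-\tfrac12-Ch\le\frac{S(E)}{\pi h}\le n+\tfrac12+Ch.$$
For $E\le E_1$ the same bounds hold with $n=0$, since $S\geq 0$.

**(d)** Insert Lemma 5 into (c) and into Theorem 1 with $N=0$. In the second case one first obtains $|\log\varepsilon|=4\pi nh+O(1)$ at $E=E_n$, and hence $\sqrt\varepsilon\,|\log\varepsilon|=O(e^{-nh})$. ∎
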